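\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\covol}{covol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{On the Buium--Poonen conjecture without equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

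\begin{abstract}
Under a correspondence between a modular curve and an elliptic curve $A$, only finitely many points of an isogeny class land within a small N\'eron--Tate distance of a given finite rank subgroup of $A$. Baldi derived this from Serre's open image theorem and three equidistribution theorems. We derive it from the open image theorem alone, by counting lattice points in a disc and applying the pigeonhole principle. One argument covers the isogeny classes with and without complex multiplication.
\end{abstract}

\maketitle

\section{Introduction}
A.~Buium and B.~Poonen \cite{BP1} showed that a correspondence between a modular curve and an elliptic curve $A/\Qbar$ carries only finitely many CM points into a given subgroup $\Gamma\leq A(\Qbar)$ of finite rank. They also showed that, for small $\epsilon>0$, one may enlarge $\Gamma$ to
\[
\Gamma_\epsilon:=\{\gamma+b \ :\ \gamma\in\Gamma,\ b\in A(\Qbar),\ h(b)\leq\epsilon\},
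\]
where $h$ is the canonical height of a symmetric ample line bundle on $A$. In \cite[Conjecture 1.7]{BP2} they predicted that the finiteness for $\Gamma$ persists when an isogeny class takes the place of the CM points. Here the isogeny class $\Sigma_x$ of a non-cuspidal point $x$ consists of all the points whose elliptic curve is $\Qbar$-isogenous to that of $x$, with no condition on level structures. G.~Baldi \cite[Theorem 1.4]{Baldi} proved the conjecture in the following stronger form.

\begin{thm}[Baldi]\label{baldi}
Fix an elliptic curve $A/\Qbar$, a finite rank subgroup $\Gamma\leq A(\Qbar)$ and a non-cuspidal point $x\in X_1(N)(\Qbar)$. Suppose that an irreducible closed $\Qbar$-subvariety $X$ of $X_1(N)\times A$ meets $\Sigma_x\times\Gamma_\epsilon$ in a Zariski dense subset of $X$ for each $\epsilon>0$. Then $X$ is a point, a fibre of one of the two projections, or the whole product.
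\end{thm}

Besides Serre's open image theorem, the proof in \cite{Baldi} uses the equidistribution of Hecke points \cite{COU} and of almost division points \cite{Zh00}. When $x$ is a CM point it appeals to \cite{BP1}, and so to the Brauer--Siegel theorem and the equidistribution of CM points \cite{Duke,Zh05}. We give a proof whose only substantial input is the open image theorem (Theorem \ref{serre}), which in the CM case is part of the classical theory of complex multiplication.

\begin{proof}[Strategy of the proof]
Let $X$ be a curve dominating both factors. Take a large integer $m$, put $\epsilon=1/(4m^2)$, and let $(s,a)\in X\cap(\Sigma_x\times\Gamma_\epsilon)$ lie outside a suitable finite set. We estimate twice the probability that two Galois conjugates of $a$ are within $1/m$ of each other in $A(\C)$.
\begin{itemize}
\item It is $\gg 1/(\log m)^2$. Indeed a lattice point count shows that a proportion $\gg1/\log m$ of the conjugates of $s$ have imaginary part $\gg\log m$, and the matching conjugates of $a$ cluster above the cusps.
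\item It is $\ll 1/m$. Indeed the difference of two conjugates of $a$ has height at most $1/m^2$, and an auxiliary polynomial shows that few conjugates of such a point are close to the origin.
\end{itemize}
For large $m$ the two estimates are incompatible.
\end{proof}

\subsection{Related work}
Dill \cite[Corollary 1.4]{Dill} and Pila--Tsimerman \cite{PT} obtain the statement for $\Gamma$ itself, among more general results, from o-minimal point counting, isogeny estimates and functional transcendence. Both papers point out that they do not recover the statement for $\Gamma_\epsilon$. We know of no earlier proof of the full Theorem \ref{baldi} other than Baldi's.

Several of the ideas below are borrowed. Looking for the contradiction near a cusp is the idea of Buium and Poonen \cite{BP1}, followed in \cite{Baldi}. The use of differences of conjugates to study $\Gamma_\epsilon$ goes back to Poonen \cite{Poonen} and Zhang \cite{Zh00}, and averages over pairs of conjugates are central to the work of Baker and Petsche \cite{BaPe}. The auxiliary function has the shape $P(\wp(z),\wp(mz))$, familiar from Masser's work on small points \cite{Masser}. Lemma \ref{mean} is a discrete analogue of Siegel's mean value formula \cite{Siegel}, and the step following it is Chebyshev's trick with integer parts.

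As qualitative statements, Propositions \ref{cusp} and \ref{small} are weak consequences of the equidistribution theorems of Richard \cite{Richard} and of Szpiro, Ullmo and Zhang \cite{SUZ} respectively. Our contribution is to observe that such crude bounds are enough, and to give them short direct proofs. None of the results mentioned in this subsection is used.

\subsection{Organisation of paper}
Section \ref{notations} fixes notation. Section \ref{prelim} proves the two estimates, which are independent of each other. Section \ref{main} combines them.

\section{Notations}\label{notations}
\begin{itemize}
\item We regard $\Qbar$ as a subfield of $\C$. For a number field $K$ we write $G_K=\Gal(\Qbar/K)$, and $\mu$ for its Haar measure. All Haar measures have total mass $1$.
\item For a discrete set $Z\subset\C$ and $r>0$, let $\nu(Z,r):=\#\{z\in Z: 0<|z|\leq r\}$.
\item For a lattice $L\subset\C$, let $j(L)$ be the $j$-invariant of $\C/L$ and $\lambda(L)$ the length of a shortest non-zero vector. If $\xi=j(L)$, we put $y(\xi):=\covol(L)/\lambda(L)^2$. This is the imaginary part of a preimage of $\xi$ in the standard fundamental domain, so the Fourier expansion of $j$ gives $|\xi|=e^{2\pi y(\xi)}+O(1)$.
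\item The absolute logarithmic Weil height is $h_W$, and $\omega(q)$ is the number of primes dividing $q$.
\end{itemize}

\section{Preliminaries}\label{prelim}
Throughout this section $K$ is a fixed number field.

\subsection{Isogeny classes and lattices}\label{lattices}
Let $J\subset\Qbar$ be the set of $j$-invariants of the curves isogenous to a given elliptic curve $E_0/\Qbar$. We attach to $J$ a ring $\Oo$ and a finite set $\Ll$ of lattices of covolume $1$:
\begin{itemize}
\item if $E_0$ is not CM, then $\Oo=\Z$ and $\Ll$ consists of one lattice uniformising $E_0$;
\item if $E_0$ is CM, then $\Oo$ is the maximal order of its CM field and $\Ll$ contains one $\Oo$-stable lattice from each homothety class, that is, one for each ideal class.
\end{itemize}
In both cases, for $\Lambda\in\Ll$ and a non-zero ideal $\fa\subset\Oo$,
\begin{equation}\label{homothety}
\fa\Lambda=\alpha\Lambda'\quad\text{for some }\Lambda'\in\Ll\text{ and }\alpha\in\C\text{ with }|\alpha|^2=[\Lambda:\fa\Lambda]\geq1 .
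\end{equation}
Call $v\in\Lambda$ \emph{prime to $n$} if $v\notin\pp\Lambda$ for every prime $\pp$ of $\Oo$ dividing $n$. Every $\xi\in J$ can be written as
\begin{equation}\label{shape}
\xi=j(L),\qquad L=\Z v+n\Lambda,\qquad \Lambda\in\Ll,\qquad v\in\Lambda\text{ prime to }n=[\Lambda:L].
\end{equation}
To see this, choose $\Lambda\in\Ll$ and $L\subset\Lambda$ with $j(L)=\xi$ so that the index $n$ is minimal. By \eqref{homothety}, $L$ lies in no $\pp\Lambda$. Hence $\Lambda/L$ is cyclic, so $L=\Z v+n\Lambda$ for some $v$, and $v$ is prime to $n$. Each value of $n$ arises from only finitely many $\xi$.

The following is \cite[\S4.4 and \S4.5]{Serre}.

\begin{thm}[Open image theorem]\label{serre}
Let $E$ be an elliptic curve with $E(\C)=\C/\Lambda$ and endomorphism ring $\Oo$. Suppose that $E$ and its endomorphisms are defined over a number field $K'$. Then the action on torsion points, $\rho:G_{K'}\to\Aut_{\Oo}(\Lambda\otimes\Zhat)$, has open image. (The target is $\GL_2(\Zhat)$ if $\Oo=\Z$, and $(\Oo\otimes\Zhat)^\times$ otherwise.)
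\end{thm}

Apply this to each $\Lambda\in\Ll$, using a model over some $K'\supset K$. We obtain an integer $M\geq1$ such that, for each $\Lambda$, the image of $\rho$ contains
\[
U:=\{g\in\Aut_\Oo(\Lambda\otimes\Zhat)\ :\ g\equiv1 \bmod M\}.
\]
Then $H:=\rho^{-1}(U)$ is an open subgroup of $G_K$, and $\rho$ carries the Haar measure of $H$ to that of $U$. In the situation of \eqref{shape} and for $g\in U$, put $gL:=\Z\, gv+n\Lambda$, where $gv$ is computed modulo $n\Lambda$. Since $\C/L$ is isomorphic to the quotient of $E$ by the subgroup generated by $v/n$, we have
\begin{equation}\label{galois}
\sigma\xi=j(\rho(\sigma)L)\qquad\text{for all }\sigma\in H.
\end{equation}

\subsection{Conjugates near the cusp}
In this subsection the implied constants depend only on $\Ll$ and $M$.

\begin{lem}\label{mean}
For $L$ as in \eqref{shape} and every $r>0$,
\[
\int_U\nu(gL,r)\,dg=\frac{\pi r^2}{n}+O(rn^{-3/4}).
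\]
\end{lem}

\begin{proof}
We first average over the orbit of one residue class. Let $u\in\Lambda$ be prime to an integer $q\geq1$, and put
\[
M':=\gcd(q,M),\qquad \Omega:=\{w\in\Lambda\ :\ w\text{ is prime to }q,\ \ w\equiv u\bmod M'\Lambda\}.
\]
The group $U$ permutes the classes modulo $q\Lambda$ that make up $\Omega$, and it does so transitively. It suffices to check this in $\Lambda_p=\Lambda\otimes\Z_p$ for each $p\mid q$. Moving $w\in\Omega$ by an element of $q\Lambda_p$, we may assume $w\equiv u\bmod M\Lambda_p$. Each of $u$ and $w$ is the first vector of a basis of the free $(\Oo\otimes\Z_p)$-module $\Lambda_p$. If $p\mid M$, we take the second basis to be the first with $u$ replaced by $w$. The change of basis is then congruent to $1$ modulo $M$ and sends $u$ to $w$.

By the Chinese remainder theorem, the density of $\Omega$ in $\Lambda$ is
\[
\theta=\frac1{M'^2}\prod_{\pp\mid q,\ \pp\nmid M}\Big(1-\frac1{[\Lambda:\pp\Lambda]}\Big)\geq M^{-2}\,4^{-\omega(q)}.
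\]
Inclusion-exclusion over the same primes writes the indicator function of $\Omega$ as a signed sum of those of at most $4^{\omega(q)}$ sets $Z=\fa\Lambda\cap(u+M'\Lambda)$, with $\fa$ prime to $M$. Each $Z$ is a coset of $M'\fa\Lambda$ in $\fa\Lambda$, and
\[
\nu(Z,r)=\frac{\pi r^2}{\covol(M'\fa\Lambda)}+O(r)\qquad\text{for all }r>0.
\]
For one fixed coset this is Gauss's estimate, which also holds for small $r$ because the origin is not counted. The constant is uniform because, by \eqref{homothety}, $Z=\alpha Z_0$ with $|\alpha|\geq1$ and $Z_0$ in a fixed finite list of cosets. Summing, $\nu(\Omega,r)=\theta\pi r^2+O(4^{\omega(q)}r)$. As $\Omega$ consists of $\theta q^2$ classes modulo $q\Lambda$,
\begin{equation}\label{oneclass}
\int_U\nu(gu+q\Lambda,r)\,dg=\frac{\nu(\Omega,r)}{\theta q^2}=\frac{\pi r^2}{q^2}+O\Big(\frac{16^{\omega(q)}r}{q^2}\Big).
\end{equation}

Now $gL$ is the disjoint union of the $n$ sets $\frac nq\big(g(kv)+q\Lambda\big)$, where $q\mid n$ and $k\in(\Z/q\Z)^\times$. Apply \eqref{oneclass} with $u=kv$ and radius $rq/n$. Each $q$ occurs at most $q$ times, so
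\[
\int_U\nu(gL,r)\,dg=\frac{\pi r^2}{n}+O\Big(\frac rn\sum_{q\mid n}16^{\omega(q)}\Big).
\]
The last sum is at most the fifth power of the number of divisors of $n$, and is therefore $O(n^{1/4})$.
\end{proof}

\begin{prop}\label{cusp}
There is a constant $c=c(J,K)>0$ such that, for each $Y\geq2$, all but finitely many $\xi\in J$ satisfy
\[
\mu\{\sigma\in G_K: y(\sigma\xi)\geq Y\}\geq \frac cY\qquad\text{and}\qquad [K(\xi):K]\geq \frac Y2 .
\]
\end{prop}

\begin{proof}
Write $\xi$ as in \eqref{shape} and put $r=\sqrt{n/Y}$. Let $\delta$ be the proportion of the orbit $H\xi$ on which $y\geq Y$. Each $gL$ has covolume $n$, so by \eqref{galois} $\delta$ is the measure of $\{g\in U:\lambda(gL)\leq r\}$.

The lengths of two independent vectors of $gL$ have product at least $n>r^2$. So the vectors of length at most $r$ are multiples of a shortest one, and with $\ell=r/\lambda(gL)$ we have $\nu(gL,r)=2\lfloor\ell\rfloor$ and $\nu(gL,r/2)=2\lfloor\ell/2\rfloor$. The integer $\lfloor\ell\rfloor-2\lfloor\ell/2\rfloor$ is $0$ or $1$, and it vanishes when $\ell<1$. Hence
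\[
\tfrac12\nu(gL,r)-\nu(gL,r/2)\ \leq\ \mathbf 1_{\lambda(gL)\leq r}\ \leq\ \tfrac12\nu(gL,r).
\]
Integrating with Lemma \ref{mean} gives
\[
\frac{\pi}{4Y}-O(n^{-1/4})\leq\delta\leq\frac{\pi}{2Y}+O(n^{-1/4}).
\]
Thus $1/(2Y)\leq\delta\leq2/Y$ for all but finitely many $\xi$. The first assertion follows, with $c$ the least of the finitely many numbers $\mu(H)/2$. So does the second, because a non-zero proportion of $H\xi$ is at least $1/\#(H\xi)$.
\end{proof}

\subsection{Conjugates of small points}\label{smallsection}
Let $A/K$ be an elliptic curve with canonical height $h$, and let $t\in K(A)$ be the reciprocal of the first coordinate of a Weierstrass model. It is an even function of degree $2$ which vanishes at the origin. Recall that $h$ is a non-negative Galois invariant quadratic form, unchanged by adding torsion points, and that $h_W(t(b))\ll h(b)+1$; see \cite[VIII.9]{Silverman}.

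Scale the uniformisation $\exp_A:\C\to A(\C)$ so that $f:=t\circ\exp_A$ is holomorphic and bounded by $1$ on the disc $|z|\leq2$. For $b\in A(\C)$ put $\|b\|:=\min\{|z|:\exp_A(z)=b\}$.

\begin{prop}\label{small}
There is a constant $C$ with the following property. For each large integer $m$ there is a finite set $Z_m\subset A(\Qbar)$ such that every $b\in A(\Qbar)\setminus Z_m$ with $h(b)\leq1/m^2$ satisfies
\[
\mu\{\sigma\in G_K:\|\sigma b\|\leq1/m\}\leq \frac Cm .
\]
\end{prop}

\begin{proof}
Put $D=m^2$, $B=D^22^D$ and $T=\lfloor m^3/2\rfloor$. Let $P$ be an integer polynomial in two variables, of degree less than $D$ in each, with coefficients less than $2^D$ in absolute value. The function
\[
F_P(z):=P\big(f(z/m),f(z)\big)=\sum_{k\geq0}c_kz^k
\]
is bounded by $B$ on $|z|\leq2$, so Cauchy's inequality gives $|c_k|\leq2^{-k}B$.

Exactly $2^{D^3}=2^{m^6}$ of these polynomials have non-negative coefficients. Cut the square $[-B,B]^2\subset\C$ into squares of side $2^{-T}$. This sorts the vectors $(c_0,\dots,c_{T-1})$ into
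\[
(2^{T+1}B)^{2T}=2^{m^6/2+O(m^5)}
\]
boxes, so for large $m$ two of the $2^{m^6}$ polynomials share a box. From now on $P\neq0$ is their difference. Its coefficients are less than $2^D$ in absolute value, and it has $|c_k|\leq2^{1-T}$ for $k<T$. For large $m$ it follows that
\begin{equation}\label{tiny}
|F_P(z)|\leq2^{1-T}(T+B)\leq e^{-m^3/4}\qquad\text{for }|z|\leq1 .
\end{equation}

The function $t\circ[m]$ is even of degree $2m^2$, so it lies in $K(t)$, and $t$ has degree $m^2=D$ over $K(t\circ[m])$. Therefore $P(t,t\circ[m])$ is not identically zero. Let $Z_m$ consist of its zeros and of the poles of $t$ and $t\circ[m]$.

For $b$ as in the statement, $\beta:=P(t(b),t(mb))$ is a non-zero algebraic number. Both $b$ and $mb$ have canonical height at most $1$, so
\[
h_W(\beta)\leq\log B+D\,h_W(t(b))+D\,h_W(t(mb))\ll m^2,
\]
with a constant independent of $m$ and $b$. If $\|\sigma b\|\leq1/m$, then $\sigma b=\exp_A(z/m)$ with $|z|\leq1$, and $\sigma\beta=F_P(z)$. By \eqref{tiny},
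\[
\frac{m^3}4\,\mu\{\sigma:\|\sigma b\|\leq1/m\}\leq\int_{G_K}\log^+|\sigma\beta^{-1}|\,d\mu(\sigma)\leq[K:\Q]\,h_W(\beta^{-1}).
\]
Since $h_W(\beta^{-1})=h_W(\beta)\ll m^2$, the proposition follows.
\end{proof}

\section{Main results}\label{main}
Let $S/\Qbar$ be any compactified modular curve, with its map $j:S\to\mathbb P^1$, and let $x\in S(\Qbar)$ be a non-cuspidal point, CM or not. Then $\Sigma_x=j^{-1}(J)$ for a set $J$ as in section \ref{lattices}. Let $A$ and $\Gamma$ be as in Theorem \ref{baldi}.

\begin{thm}\label{mainthm}
Let $X\subset S\times A$ be an irreducible closed curve over $\Qbar$ which dominates both factors. Then $X(\Qbar)\cap(\Sigma_x\times\Gamma_\epsilon)$ is finite for some $\epsilon>0$.
\end{thm}

\begin{rmk}
Every Hecke orbit lies in an isogeny class, so this also gives \cite[Theorem 4.1 and Corollary 4.2]{Baldi}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{baldi}]
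An irreducible closed subvariety missing from the list is a curve dominating both factors. By Theorem \ref{mainthm} it meets some $\Sigma_x\times\Gamma_\epsilon$ in a finite set, which is not dense in it.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
Choose a number field $K$ over which $S$, $j$, $A$, $X$ and a maximal independent subset of $\Gamma$ are defined. Every $\gamma\in\Gamma$ has a positive multiple in $A(K)$, so $\tau\gamma-\gamma$ is torsion for all $\tau\in G_K$. If $a=\gamma+b$ with $h(b)\leq\epsilon$, then $h(\tau a-a)=h(\tau b-b)$, and the parallelogram law gives
\begin{equation}\label{difference}
h(\tau a-a)\leq4\epsilon\qquad\text{for all }a\in\Gamma_\epsilon\text{ and }\tau\in G_K .
\end{equation}

Let $\widetilde X$ be the normalisation of $X$, and let $d$ bound the degrees of the two non-constant maps $j:\widetilde X\to\mathbb P^1$ and $\widetilde X\to A$. The function $j$ has at most $d$ poles on $\widetilde X$, each of order at most $d$. Let $Q\subset A(\C)$ be the set of their images. In a local coordinate at each pole one sees that $\min_{a_0\in Q}\|a-a_0\|\ll|j(s)|^{-1/d}$ for $(s,a)\in X(\C)$ with $|j(s)|$ large. For large $m$, the inequality $y(j(s))\geq d\log m$ forces $|j(s)|\geq m^{2d}$. Hence, for large $m$,
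\begin{equation}\label{cluster}
(s,a)\in X(\C)\ \text{ and }\ y(j(s))\geq d\log m\quad\Longrightarrow\quad\min_{a_0\in Q}\|a-a_0\|\leq\frac1{2m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $c$ and $C$ be the constants of Propositions \ref{cusp} and \ref{small}. Fix $m\geq8$ so large that Proposition \ref{small} and \eqref{cluster} apply and
\begin{equation}\label{choice}
\Big(\frac{c}{d^2\log m}\Big)^2>\frac{C+1}m .
\end{equation}
Put $\epsilon=1/(4m^2)$, and suppose that $X(\Qbar)\cap(\Sigma_x\times\Gamma_\epsilon)$ is infinite.

The function $j$ has finite fibres on $X$, and $[K(j(s)):K]\leq d\,[K(a):K]$ for all $(s,a)\in X(\Qbar)$. So Proposition \ref{cusp}, used once with $Y=d\log m$ and once with a very large $Y$, provides a point $(s,a)$ of the intersection with
\[
\mu\{\sigma:y(j(\sigma s))\geq d\log m\}\geq\frac c{d\log m}\qquad\text{and}\qquad[K(a):K]\geq m\cdot\#Z_m .
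\]
All the conjugates $(\sigma s,\sigma a)$ lie on $X$, and $\#Q\leq d$. By \eqref{cluster} there is $a_0\in Q$ such that
\[
W:=\{\sigma\in G_K:\|\sigma a-a_0\|\leq1/(2m)\}\qquad\text{has}\qquad\mu(W)\geq\frac c{d^2\log m}.
\]

Consider the set
\[
R:=\{(\sigma,\tau)\in G_K\times G_K\ :\ \|\sigma(\tau a-a)\|\leq1/m\}.
\]
It contains every pair with $\sigma\in W$ and $\sigma\tau\in W$, so its measure is at least $\mu(W)^2$.

On the other hand, the elements $\tau$ with $\tau a-a\in Z_m$ form a set of measure at most $\#Z_m/[K(a):K]\leq1/m$. For any other $\tau$, \eqref{difference} allows us to apply Proposition \ref{small} to $b=\tau a-a$, so $\mu\{\sigma:(\sigma,\tau)\in R\}\leq C/m$. Integrating over $\tau$, we find
\[
\Big(\frac c{d^2\log m}\Big)^2\leq(\mu\times\mu)(R)\leq\frac{C+1}m,
\]
which contradicts \eqref{choice}.
\end{proof}

\subsection{A remark on the scope of the method}
The argument needs a cusp, so it does not give the separate result of \cite{Baldi} on quaternionic Shimura curves. The constants in Lemma \ref{mean} depend on the isogeny class, so it does not reprove the theorem of \cite{BP1} on all CM points at once either. Neither result is part of Theorem \ref{baldi}.

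\end{document}
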